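\documentclass[12pt,a4paper]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\sQ}{{}^*\Q}
\newcommand{\eps}{\varepsilon}

\title{Diophantine graphs and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two positive integers $a,b$ if $ab+1$ is a square. The finite induced subgraphs of this graph are the Diophantine graphs. We prove that every recursively enumerable relation on the positive integers is existentially definable from adjacency alone. Hence no algorithm decides whether a finite graph is Diophantine, which answers a question of Batta, Hajdu and Pongr\'acz. Moreover, every finite set of positive integers lies in a Diophantine graph all of whose representations leave that set fixed.
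\end{abstract}

\section{Introduction}

For positive integers $a,b$ write $a\sim b$ if $ab+1$ is a square. The cliques of this relation are the Diophantine tuples, and they are now well understood. Baker and Davenport \cite{BD} proved that $120$ is the only common neighbor of $1,3,8$. Dujella \cite{Du04} ruled out sextuples, and He, Togb\'e and Ziegler \cite{HTZ} ruled out quintuples. A quadruple $a<b<c<d$ is called regular if
\begin{equation}\label{reg}
(a+b-c-d)^2=4(ab+1)(cd+1).
\end{equation}
In recent preprints, He and Togb\'e \cite{HT} showed that only finitely many quadruples are irregular, and Dujella, Kazalicki and Slijep\v cevi\'c \cite{DKS} showed that none is. The book \cite{Dubook} describes the earlier history.

Batta, Hajdu and Pongr\'acz \cite{BHP} replaced cliques by arbitrary graphs. For a finite set $V\subseteq\N=\{1,2,\dots\}$, let $D(V)$ be the graph that $\sim$ induces on $V$. A graph is Diophantine if it is isomorphic to some $D(V)$, and we call such an isomorphism a representation. Edges of these graphs had been counted before in \cite{BGy,Du08}. The extension theorems of \cite{BHP} show that all graphs of maximum degree two are Diophantine, and they settle all graphs on five vertices but one. The authors ask whether the class of Diophantine graphs is decidable \cite[Problem 6.6]{BHP}.

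We prove that it is not. In fact, finite configurations of adjacent integers express all of existential arithmetic. This sharpens the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}: Hilbert's tenth problem stays unsolvable for systems of conditions ``$x_ix_j+1$ is a square'' in distinct positive unknowns. B\"uchi's problem (see \cite{PPV}) has a similar aim, but there addition and the constants belong to the language, and only multiplication has to be recovered. Here we start with none of the three.

The main difficulty is to find a graph that forces a useful equation. Quadruples force \eqref{reg}, but we need a second relation, one that carries information about divisibility. We construct a graph that forces $x=4a(ay+1)$ on three of its vertices. Its other vertices can have logarithms of quite different orders of magnitude. To control them we prove an approximation theorem which combines Runge's method \cite{Ru} with Roth's method, through Faltings' product theorem \cite{Fa,Ev}. Runge's method in several variables appears in \cite{Le}, and expansions of square roots are combined with the subspace theorem throughout the work of Corvaja and Zannier \cite{CZ}. Our use of the product theorem follows the pattern of \cite{FW,Re}. The point particular to our setting is that, when $u$ is much smaller than $v$, we treat $\sqrt{uv+1}$ as a product of a function of $u$ and a function of $v$.

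From the forced relation we define congruences. We then use the classical device, familiar from \cite{Mat}, that a congruence with a large modulus is an equation. The only recent result that we use is the finiteness of the set of irregular quadruples, for which either \cite{HT} or \cite{DKS} suffices.

Section \ref{s:main} states the results, and Sections \ref{s:approx}--\ref{s:def} contain the proofs. Section \ref{s:rem} lists some questions.

\section{Main results}\label{s:main}

\subsection{Definability}

Call a relation on $\N$ \emph{definable} if it is given by a formula built from atoms $u\sim v$, $u=v$, $u\neq v$ by conjunction, disjunction and existential quantification over $\N$. No constants are allowed.

\begin{theorem}\label{t:def}
A relation $\mathcal R\subseteq\N^k$ is definable if and only if it is recursively enumerable.
\end{theorem}

In particular, addition, multiplication and each single positive integer are definable.

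\subsection{Recognition of Diophantine graphs}

\begin{theorem}\label{t:undec}
No algorithm decides whether a finite graph is Diophantine. No algorithm decides whether a finite graph is a subgraph of a Diophantine graph.
\end{theorem}

A computable search bound, or a finite list of forbidden induced subgraphs, would give such an algorithm. So we obtain the following.

\begin{corollary}
There is no computable function $B$ such that every Diophantine graph on $n$ vertices has a representation in $\{1,\dots,B(n)\}$. There are infinitely many non-Diophantine graphs all of whose proper induced subgraphs are Diophantine.
\end{corollary}

\subsection{Extendability and rigidity}

\begin{theorem}\label{t:rigid}
\begin{itemize}
\item[i)] There are a finite graph $G$ and a vertex $v$ of $G$ for which it is undecidable, given $k\in\N$, whether some representation of $G$ assigns $k$ to $v$.
\item[ii)] Every finite $V\subseteq\N$ lies in a finite $W\subseteq\N$ such that every injective map $W\to\N$ preserving $\sim$ fixes $V$ pointwise.
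\end{itemize}
\end{theorem}

For $V=\{1,4\}$, part ii) gives a Diophantine graph that cannot be represented by integers with pairwise different square-free parts. This answers \cite[Problem 6.4]{BHP} in the negative.

All these results rest on one explicit configuration.

\begin{theorem}\label{t:gadget}
There is an absolute constant $M$ with the following property. Let $a,x,y\in\N$ satisfy $a\sim y$, $x\sim y$ and $a\neq x$. Then $x=4a(ay+1)$ if and only if there are distinct $c_1,\dots,c_M\in\N$ and distinct $f_1,\dots,f_{M-1}\in\N$ such that
\[
c_i\sim x,\quad c_i\sim y,\quad c_i\sim c_{i+1},\quad f_i\sim c_i,\quad f_i\sim c_{i+1},\quad f_i\sim a
\]
whenever the indices are in range.
\end{theorem}

\section{Proof of an approximation theorem}\label{s:approx}

To compare many orders of magnitude we work, in the spirit of \cite{RR}, in ultrapowers $\sZ\subset\sQ\subset{}^*\C$ with respect to a non-principal ultrafilter on $\N$. Internal objects, such as power series, number fields and polynomials of unlimited degree, are represented by sequences of ordinary ones, and ordinary theorems apply to them. Notation such as $k[Z]$ keeps its usual meaning, with standard degrees. We write $A=o(B)$ if $A/B$ is infinitesimal and $A=O(B)$ if $A/B$ is limited. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

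For unlimited $\ell>0$ put
\[
k_\ell=\{\alpha\in\sQ:\ h(\alpha)=o(\ell)\},
\]
where $h$ is the logarithmic height. This is a field. It is algebraically closed in $\sQ$, because the height of a root of a polynomial is bounded by the sum of the heights of the coefficients plus $O(1)$. Thus $\sQ$ and the algebraic closure $\bar k_\ell\subset{}^*\C$ are linearly disjoint over $k_\ell$.

A \emph{block of scale $\ell$} is a tuple $z=(z_1,\dots,z_n)$ of positive elements of $\sZ$, with $n$ standard and $\log z_j\asymp\ell$ for all $j$. Its \emph{locus} is the variety defined by all polynomials in $k_\ell[Z]$ that vanish at $z$. The locus is absolutely irreducible and has positive dimension. By \cite{vdDS}, an absolutely prime ideal generates a prime ideal of the same dimension in the ring of internal complex polynomials. So absolute irreducibility has the same meaning in the ordinary and in the internal sense.

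Fix an internal real number field $E$ of standard degree. An internal series
\[
g(Z)=Z^{\alpha}\sum_{b\geq0}\gamma_bZ^{-b}\qquad(\alpha\in\tfrac12\Z^n,\ \gamma_b\in E)
\]
in multi-index notation is \emph{tame} for the block $z$, with \emph{exponent} $\alpha$, if the following hold.
\begin{itemize}
\item[(T1)] There is a positive integer $q$ with $\log q=o(\ell)$ such that each $q^{|b|+1}\gamma_b$ is an algebraic integer, and all conjugates of $\gamma_b$ have modulus at most $q^{|b|+1}$.
\item[(T2)] $g$ is integral over $k_\ell[Z]$.
\item[(T3)] $g(z)\ne0$, and $g(Z)/g(z)=\sum_b\beta_b(Z-z)^b$ with $Q^{|b|}\beta_b\in\sZ$, for a positive integer $Q$ with $\log Q=O(\ell)$.
\end{itemize}
Elements of $k_\ell[Z]$ that do not vanish at $z$ are tame, and products of tame functions are tame. If $g$ is tame, $\alpha\in\Z^n$, and $\gamma_0$ is a nonzero square in $E$, then $\sqrt g$ is tame. This follows from the binomial series, since $4^j\binom{1/2}{j}\in\Z$.

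\begin{theorem}\label{t:approx}
Let $z=(z^{(1)},\dots,z^{(s)})$ consist of blocks of scales $\ell_1,\dots,\ell_s$, where $\ell_\sigma=o(\ell_{\sigma+1})$, with $n$ coordinates in all. For $1\le l\le D$ let
\[
G_l(Z)=\prod_{\sigma=1}^s g_{l,\sigma}(Z^{(\sigma)}),
\]
where $g_{l,\sigma}$ is tame for $z^{(\sigma)}$ and $s,D$ are standard. Assume that
\begin{itemize}
\item[i)] the exponents of $G_1,\dots,G_D$ are congruent modulo $\Z^n$;
\item[ii)] $G_l(z)\in\sQ$ for all $l$;
\item[iii)] for some $\sigma$, the functions $g_{1,\sigma},\dots,g_{D,\sigma}$ on the locus of $z^{(\sigma)}$, near $z^{(\sigma)}$, are linearly independent over the internal complex polynomial functions on that locus.
\end{itemize}
Then $D<15[E:\Q]\,e^n$.
\end{theorem}

The coordinates of a block may satisfy arbitrary algebraic relations. The next lemma shows that these do not increase the base $e$, which matters because we shall use $e<4$.

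\begin{lemma}\label{l:down}
Let $\Sigma\subseteq\Z_{\geq0}^n$ be closed under decreasing coordinates. Let $\theta_j>0$ and $d_j=\lceil1/\theta_j\rceil$. Then
\[
\#\{b\in\Sigma:\ \theta\cdot b\le n+1\}\le e^{n+1}\,\#\{b\in\Sigma:\ b_j\le d_j\text{ for all }j\}.
\]
\end{lemma}

\begin{proof}
The left side is at most $e^{n+1}\sum_{b\in\Sigma}e^{-\theta\cdot b}$. For an initial segment $I$ of $\Z_{\ge0}$ we have
\[
\sum_{i\in I}e^{-\theta_ji}\le\min(|I|,1+1/\theta_j)\le|I\cap[0,d_j]|.
\]
Apply this in each coordinate in turn.
\end{proof}

We use the product theorem in the following form.

\begin{theorem}[Faltings, Evertse]\label{t:product}
Given $s\ge2$, positive integers $\delta_1,\dots,\delta_s$ and $\eta>0$, there is a constant $c$ as follows. Let $P\neq0$ be an integer polynomial in $s$ groups of variables $X^{(\sigma)}$ of sizes $\delta_\sigma$, of degree at most $D_\sigma$ in $X^{(\sigma)}$, where $D_\sigma/D_{\sigma+1}\ge c$. Suppose that all partial derivatives of $P$ of order $i$ with $\sum_\sigma|i^{(\sigma)}|/D_\sigma\le\eta$ vanish at a rational point $\xi$. Then, for some $\sigma$, the point $\xi^{(\sigma)}$ is a zero of a nonzero integer polynomial $H$ with
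\[
\deg H\le c,\qquad D_\sigma\log\|H\|\le c\,(D_1+\dots+D_s+\log\|P\|).
\]
Here $\|\cdot\|$ is the largest modulus of a coefficient.
\end{theorem}

Indeed, by \cite[\S1]{Ev} the point $\xi$ lies on a proper product subvariety whose degrees, field of definition and heights satisfy such bounds. One obtains $H$ by specializing the Chow form of a proper factor and taking the norm to $\Q$.

\begin{proof}[Proof of Theorem \ref{t:approx}]
Add a block with one coordinate and a new scale, with all its factors equal to $1$. Then $s\geq2$. Since $2e^2<15$, it suffices to derive a contradiction from
\begin{equation}\label{D}
D\ge2[E:\Q]e^{n+1},
\end{equation}
where $n$ now includes the new coordinate. Write $k_\sigma=k_{\ell_\sigma}$. Below, $q_\sigma$ and $Q_\sigma$ are positive integers with $\log q_\sigma=o(\ell_\sigma)$ and $\log Q_\sigma=O(\ell_\sigma)$, which we enlarge a standard number of times.

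\emph{Step 1: local coordinates.} Consider one block and omit $\sigma$. By Noether normalization there are linear forms with standard integer coefficients whose values $\xi=(\xi_1,\dots,\xi_\delta)$ at $z$ are algebraically independent over $k$, and such that each $z_j$ is integral over $k[\xi]$. Each $z_j$ is a simple root of its minimal polynomial over $k(\xi)$. So the implicit function theorem gives analytic functions $Z_j(X)$ near $X=\xi$, with $Z_j(\xi)=z_j$. They generate a domain that is integral over $k[X]$. Evaluation at $\xi$ is injective on $k[X]$, hence on this domain. Thus $Z(X)$ parametrizes the locus near $z$.

After clearing denominators, the minimal polynomials, expanded at $(\xi,z_j)$, have standard degree and integer coefficients of size $e^{O(\ell)}$. Eisenstein's theorem and the majorant form of the implicit function theorem therefore give two facts. The Taylor coefficient of $Z_j(X)$ of order $i$ at $\xi$ lies in $Q^{-|i|}\,\sZ$. Also, $Z_j$ is holomorphic with $|Z_j-z_j|\le1$ on the polydisc of radius $1/Q$ about $\xi$. Let $U$ be the product of these polydiscs over all blocks. We view all functions as functions on $U$.

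\emph{Step 2: standard monomials.} Put $W_j=1/Z_j$, and give $W^b$ the weight $\omega(b)=\sum_jb_j\log z_j$. Within one block, order the monomials by weight and break ties lexicographically. Take a Gr\"obner basis of the ideal of relations of the numbers $1/z_j$ over $k$. By Buchberger's criterion it is also a Gr\"obner basis of the internal ideal that it generates. Let $\Sigma_\sigma$ be the internal set of exponents of the monomials that are divisible by no leading monomial, and put $\Sigma=\prod_\sigma\Sigma_\sigma$. This set is closed under decreasing coordinates. Since the loci are irreducible, the functions $W^b$ with $b\in\Sigma$ are linearly independent on $U$.

On $U$, every $W^b$ is a rational combination of the $W^{b'}$ with $b'\in\Sigma$ and $\omega(b')\le\omega(b)$. The coefficients have modulus at most $\prod_\sigma q_\sigma^{|b^{(\sigma)}|}$, and this number is a common denominator for them. To see this for one block, choose a standard positive integer vector $\nu$ such that, in each element of the Gr\"obner basis, the leading monomial has strictly larger $\nu$-degree than the others. Each reduction lowers the $\nu$-degree and uses coefficients from a fixed finite subset of $k$. The claim follows by induction on $\nu\cdot b$.

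\emph{Step 3: the auxiliary function.} Choose $L$ so large that all $\ell_\sigma$, all $h(G_l(z))$ and $\log|\operatorname{disc}E|$ are $o(L)$. Put $d_j=\lceil L/\log z_j\rceil$ and $B=\{b\in\Sigma:b\le d\}$. By i) we may write all $G_l$ with the same exponent $\alpha$. For unknown integers $C_{l,b}$ put
\[
\Psi=\sum_{l\le D}\sum_{b\in B}C_{l,b}\,Z^{d-b}G_l=Z^{d+\alpha}\sum_{b\ge0}A_bW^b .
\]
The $A_b$ are linear forms in the unknowns, with coefficients in $E$. We require
\begin{equation}\label{kill}
\sum_{\omega(b)\le(n+1)L}A_bW^b=0\quad\text{on }U.
\end{equation}
By Step 2 and Lemma \ref{l:down}, this amounts to at most $e^{n+1}|B|$ linear equations over $E$ in $D|B|$ unknowns. In \eqref{kill} we have $|b^{(\sigma)}|=O(L/\ell_\sigma)$. So (T1) and Step 2 show that the common denominator of the coefficients, and all their conjugates, are at most $e^{o(L)}$. By \eqref{D} and Siegel's lemma \cite[\S2.9]{BG}, there is a nonzero solution in $\sZ$ with $|C_{l,b}|\le e^{o(L)}$.

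For some $l$ the polynomial $\sum_bC_{l,b}Z^{d-b}$ is nonzero on $U$. Fix a general point in every block except the one named in iii). Then iii) shows that $\Psi\not\equiv0$ on $U$.

\emph{Step 4: vanishing.} On $U$ we have $|Z^{d+\alpha}|\le e^{(n+o(1))L}$, and by (T1) we have $|A_bW^b|\le e^{o(L)-(1-o(1))\omega(b)}$, uniformly in $b$. Hence \eqref{kill} gives $|\Psi|\le e^{-L/2}$ on $U$.

Put $Q^i=\prod_\sigma Q_\sigma^{|i^{(\sigma)}|}$. By Cauchy's inequality, the Taylor coefficient of $\Psi$ of order $i$ at $\xi$ has modulus at most $e^{-L/2}Q^i$. By ii), (T3) and Step 1, it is rational with denominator at most $e^{o(L)}Q^i$. So it is zero whenever $Q^i\le e^{L/5}$.

\emph{Step 5: conclusion.} The function $\Psi$ is an integer polynomial in the functions $Z_j$ and $g_{l,\sigma}$, of degree $O(L/\ell_\sigma)$ in those of block $\sigma$. Each function of block $\sigma$ is a root of a monic polynomial of standard degree over $k_\sigma[X^{(\sigma)}]$. Replace the functions independently, in all possible ways, by roots of their polynomials. This gives a standard number of expressions $\Psi'$, one of which is $\Psi$.

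The coefficients of $\prod(T-\Psi')$ are internal rational polynomials in $X$, of degree $O(L/\ell_\sigma)$ in $X^{(\sigma)}$. They have a common denominator $e^{o(L)}$. They are bounded by $e^{o(L)}$ on the unit polydisc about $0$, because the roots belonging to block $\sigma$ are at most $e^{o(\ell_\sigma)}$ there. Let $P$ be the lowest nonzero coefficient, with its denominator cleared. Then $\log\|P\|=o(L)$. As $\Psi$ is a nonzero root of the product, $P$ is $\Psi$ times a holomorphic function on $U$. So the derivatives of $P$ with $Q^i\le e^{L/5}$ vanish at $\xi$.

Apply Theorem \ref{t:product} with $D_\sigma\asymp L/\ell_\sigma$ and a small standard $\eta>0$. Since $\sum D_\sigma=o(L)$, we obtain $H\neq0$ of standard degree with $\log\|H\|=o(\ell_\sigma)$ and $H(\xi^{(\sigma)})=0$. This contradicts the algebraic independence of $\xi^{(\sigma)}$ over $k_\sigma$.
\end{proof}

\section{Proof of the result on the rigid configuration}\label{s:gadget}

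We recall some classical identities; see \cite{Dubook} or \cite[Lemma 2.5]{DKS}. Let $p\sim q$ and $c\ge0$, with $pq+1=s^2$, $pc+1=w^2$ and $qc+1=w'^2$ for positive integers $s,w,w'$. Equation \eqref{reg} is symmetric in its four entries, and given the entries $p,q,c$ its roots are
\begin{equation}\label{dpm}
d_\pm(p,q,c)=p+q+c+2pqc\pm2sww'.
\end{equation}
We have $d_+>4pqc$ and
\begin{equation}\label{roots}
pd_++1=(sw+pw')^2,\qquad qd_++1=(sw'+qw)^2,\qquad cd_++1=(sc+ww')^2 .
\end{equation}
If $c>\max(p,q)$, then $0\le d_-<c$ and $c=d_+(p,q,d_-)$, and $d_-$ is either $0$ or a common neighbor of $p,q,c$.

\subsection{Existence of the configuration}

Let $x=4a(ay+1)$ with $a\sim y$. Then $xy+1=r^2$ with $r=2ay+1$, and $x/a=2r+2$ is a square. Put
\[
c_1=x+y+2r,\qquad c_{i+1}=d_+(x,y,c_i),\qquad s_i=\sqrt{c_ic_{i+1}+1},\qquad f_i=c_i+c_{i+1}+2s_i.
\]
Both sequences $c_i$ and $f_i$ increase, and $f_i$ is adjacent to $c_i$ and $c_{i+1}$. With $\lambda_i=\sqrt{xc_i+1}$, formulas \eqref{roots} give $xs_i=\lambda_i\lambda_{i+1}-r$. Hence $xf_i=(\lambda_i+\lambda_{i+1})^2-(2r+2)$, and
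\[
af_i+1=\frac{(\lambda_i+\lambda_{i+1})^2}{2r+2}
\]
is a square. So the configuration exists for every $M$. For example, $(a,y,x)=(1,3,16)$ gives $c_1=33$, $c_2=6440$ and $f_1=7395=86^2-1$.

\subsection{Rigidity of the configuration}

Suppose that the converse fails for arbitrarily large $M$. Then there is a configuration in $\sZ$ with $M$ unlimited and $x\ne4a(ay+1)$. We derive a contradiction. Put $r=\sqrt{xy+1}$, $\eps=r+\sqrt{xy}$ and $A=1-x/y$, so that $A\neq0,1$. Let $E$ be the internal field $\Q(\sqrt x,\sqrt y,\sqrt a)$.

\medskip\noindent\emph{Step 1: the sequence $c_i$.} The quadruples $\{x,y,c_i,c_{i+1}\}$ are distinct, and only finitely many quadruples are irregular \cite{HT,DKS}. So we may pass to a segment of unlimited length in which they are all regular. There $c_{i-1}$ and $c_{i+1}$ are the two numbers $d_\pm(x,y,c_i)$. In particular, $c_{i-1}<c_i$ implies $c_{i+1}=d_+(x,y,c_i)>c_i$. Start in the middle and move in an increasing direction. This gives a sequence of unlimited length with $c_{i+1}=d_+(x,y,c_i)$.

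Put $\lambda_i=\sqrt{xc_i+1}$, $\lambda_i'=\sqrt{yc_i+1}$ and $t_i=\lambda_i+\lambda'_i\sqrt{x/y}$. By \eqref{roots}, $t_{i+1}=\eps t_i$. Choose an unlimited $K$ so small that we can discard $K^2$ initial terms and keep the next $K+1$. Renumber these as $c_0,\dots,c_K$, and renumber the $f_i$ accordingly. Write $t,\lambda,\lambda'$ for $t_0,\lambda_0,\lambda_0'$. Put $\ell=\log\lambda$ and $k=k_\ell$. Then $K\log\eps=o(\ell)$, so $x,y\in k$. We have
\begin{equation}\label{param}
2\lambda_i=t_i+A/t_i,\qquad 2\sqrt{x/y}\,\lambda_i'=t_i-A/t_i,\qquad t_i=\eps^it .
\end{equation}

Let $R=k[\lambda,\lambda']=k[\lambda]\oplus k[\lambda]\lambda'\subset\sQ$. The number $t$ is transcendental over $\bar k$, and $R\otimes_k\bar k=\bar k[t,t^{-1}]$. We regard elements of $R$ as Laurent polynomials in $t$ over $k(\sqrt{xy})$. Conjugation of $\sqrt{xy}$ fixes $R$ and sends $t$ to $A/t$. Hence an element of $R$ has poles of the same order at $0$ and $\infty$, and we call this order its degree. The substitutions $t\mapsto\eps^it$ with $|i|\le K$ are automorphisms of $R$. In particular $\lambda_i,\lambda_i',c_i\in R$.

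For $g\in R$, let $g(Z)$ be the function obtained on replacing $\lambda$ by $Z$ and $\lambda'$ by $\sqrt{(y/x)(Z^2-1)+1}$. If $g\ne0$, this function is tame for the block $(\lambda)$. The leading coefficient of $c_i(Z)$ is $\eps^{2i}/x$, so $\sqrt{c_i(Z)}$ is tame too.

As a function of $t$, the element $c_i$ has the four simple zeros $\eps^{-i}(\pm1\pm\sqrt{x/y})$. In a nonempty product of distinct $c_i$, the largest zero is therefore simple. So the square roots of the different products of distinct $c_i$ are linearly independent over the internal rational functions of $t$.

\medskip\noindent\emph{Step 2: $\log f_i=O(\ell)$ for all but finitely many $i<K$.} Suppose not. For any standard $N$ we can then choose $N$ indices $i$, no two consecutive, with $\ell=o(\log f_i)$, and such that one of the three cases below holds for all of them. Take variables $Z,Z_i,Y$ for the numbers $\lambda,f_i,a$, and put
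\[
U_i=\sqrt{c_i(Z)}\,\sqrt{Z_i+1/c_i},\qquad V_i=\sqrt{c_{i+1}(Z)}\,\sqrt{Z_i+1/c_{i+1}},
\]
\[
W_i=\begin{cases}
\sqrt{aZ_i+1}&\text{if }\log a=o(\log f_i),\\
\sqrt{YZ_i+1}&\text{if }\log a\asymp\log f_i,\\
\sqrt{Z_i}\,\sqrt{Y+1/f_i}&\text{if }\log f_i=o(\log a).
\end{cases}
\]
Here $1/c_i$, $1/c_{i+1}$ and $1/f_i$ are constants, and $Y$ is omitted in the first case. Group the numbers into blocks by scale. Each displayed square root involves only one block and is tame for it. The values of $U_i,V_i,W_i$ are the integers $\sqrt{c_if_i+1}$, $\sqrt{c_{i+1}f_i+1}$ and $\sqrt{af_i+1}$.

Form the $4^N$ products in which each chosen $i$ contributes one of $1$, $U_iV_i$, $U_iW_i$, $V_iW_i$. Their exponents in $Z$ and in the $Z_i$ are integers. At least half of them have congruent exponents in $Y$. Their factors in $Z$ are linearly independent by Step 1. Theorem \ref{t:approx} gives $4^N/2<120e^{N+2}$, which is false for large $N$.

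After removing the finitely many exceptions, the set of indices is still internal. So $\log f_i/\ell$ attains a maximum on it, and is therefore bounded by one standard constant.

\medskip\noindent\emph{Step 3: the form of $f_i$.} Write $u=c_i$, $v=c_{i+1}$ and $s=\sqrt{uv+1}$. By \eqref{reg},
\begin{equation}\label{s}
u+v-x-y=2rs .
\end{equation}
Thus $s\in R\setminus k$. Starting from $f_i$, apply $d_-(u,v,\cdot)$ until we reach a number $b$ with $0\le b<v$. We claim that
\[
b\in\{0,\ u+v-2s,\ x,\ y\}.
\]
Let $b>0$ and $b'=d_-(b,u,v)$, so that $v=d_+(b,u,b')$. If $b'=0$, this gives $b=u+v-2s$. Otherwise $bb'<v/u=O(\eps^2)$, so $b$, $b'$ and $r'=\sqrt{bb'+1}$ lie in $k$. By \eqref{reg} we have $u+v-b-b'=2r's$. Comparing with \eqref{s} and using $s\notin k$, we get $r'=r$ and $b+b'=x+y$. Hence $b\in\{x,y\}$, as claimed.

In the four cases, the pair $(\sqrt{ub+1},\sqrt{vb+1})$ is
\[
(1,1),\qquad(s-u,\,v-s),\qquad(\lambda_i,\lambda_{i+1}),\qquad(\lambda'_i,\lambda'_{i+1}).
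\]
We recover $f_i$ from $b$ by iterating $d_+(u,v,\cdot)$. Each iteration multiplies by more than $4uv$, so by Step 2 their number is bounded by a standard constant. Pass to an infinite set $I$ of indices with the same case and the same number of iterations. By \eqref{dpm} and \eqref{roots} there is a single even Laurent polynomial $F$ such that
\begin{equation}\label{F}
f_i=F(\eps^it)\in R,\qquad\sqrt{c_if_i+1}\in R,\qquad\sqrt{c_{i+1}f_i+1}\in R\qquad(i\in I).
\end{equation}
It is not constant, because the $f_i$ are distinct. By \eqref{F}, the leading coefficient of $f_i(Z)$ is a square in $E$.

\medskip\noindent\emph{Step 4: $a\in k$, and $\sqrt{af_i+1}\in R$ for $i\in I$.} If $\ell=o(\log a)$, the functions $\sqrt{f_i(Z)}\sqrt{Y+1/f_i}$ with $i\in I$ have integer values and linearly independent factors in $Y$. There are infinitely many, contrary to Theorem \ref{t:approx}. So $\log a=O(\ell)$.

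Apply the same theorem to $\sqrt{Yf_i(Z)+1}$ and the block $(\lambda,a)$ if $\log a\asymp\ell$, and to $\sqrt{af_i(Z)+1}$ and the block $(\lambda)$ if $a\in k$. Square roots of elements in different square classes are linearly independent. Hence the elements
\[
\varphi_i=aF(\eps^it)+1\qquad(i\in I)
\]
lie in finitely many square classes of $\bar k(t,a)$. So infinitely many of them lie in the same class.

Suppose that $a\notin k$. If $a$ is transcendental over $\bar k(t)$, the classes of the $\varphi_i$ are all different. So $\bar k(t,a)$ is the function field of a smooth projective curve. Remove from it the zeros and poles of $t$ and $a$, and the points where $-1/a$ is a critical value of $F$. Call the remaining curve $C$, and put
\[
\Gamma=\{(p,\tau)\in C\times\bar k^{\times}:\ a(p)F(\tau t(p))+1=0\}.
\]
This is an unramified cover of $C$, hence a smooth curve. The function $\tau$ is not constant on any component. Otherwise $aF(\tau_0t)=-1$ for some $\tau_0\in\bar k^\times$, although both factors are unlimited. Therefore all but finitely many fibres of $\tau$ are nonempty and reduced. So all but finitely many $\varphi_i$ have a simple zero on $C$. But each point of $C$ is a zero of only finitely many $\varphi_i$. Thus infinitely many $\varphi_i$ cannot share a square class, and we conclude that $a\in k$.

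Let $S\subset\bar k^\times$ be the finite set of zeros of odd order of $aF+1$. Two different indices satisfy $\eps^{-i}S=\eps^{-i'}S$, so $S$ is empty. As $F$ is even, each $\varphi_i$ is a square in $\bar k[t,t^{-1}]$. By linear disjointness its square root lies in $\sQ\cap\bar k[t,t^{-1}]=R$.

\medskip\noindent\emph{Step 5: the value of $x$.} Shift the indices so that $0\in I$. The positive numbers $\rho=\sqrt{af_0+1}$ and $w=\sqrt{c_0f_0+1}$ are nonconstant elements of $R$, and
\[
(\lambda^2-1)(\rho^2-1)=ax\,(w^2-1).
\]
The leading coefficients show that $ax$ is a square in $k(\sqrt{xy})$. So $ax$ or $ay$ is a perfect square. Since $a\sim y$, it is $ax$; write $ax=\beta^2$. Then $\rho^*=\lambda\rho-\beta w$ satisfies the Markoff-type equation
\begin{equation}\label{markoff}
\rho^2+\rho^{*2}+\lambda^2-2\lambda\rho\rho^*=1+\beta^2 .
\end{equation}

Extend $\rho^*,\rho$ to a sequence $(\rho_m)_{m\in\Z}$ in $R\cap\sZ$ by $\rho_{m+1}+\rho_{m-1}=2\lambda\rho_m$. Consecutive terms satisfy \eqref{markoff}, so $\rho_{m+1}\rho_{m-1}=\rho_m^2+\lambda^2-1-\beta^2$. Number the terms so that $\rho_0$ has least degree $\delta$, counting $0$ as a constant of degree zero. If $\delta\ge1$, the product formula forces $\rho_1$ and $\rho_{-1}$ to have degree $\delta$, whereas their sum has degree $\delta+1$. So $\rho_0=\Delta$ is an integer in $k$. Reversing the sequence if necessary, we have $\rho=\rho_j$ with $j\ge1$. With $\eta=\rho_1-\Delta\lambda$, this gives
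\[
\rho=\Delta T_j(\lambda)+\eta\,U_{j-1}(\lambda),\qquad\eta^2=(\Delta^2-1)(\lambda^2-1)+\beta^2,
\]
where $T_j$ and $U_{j-1}$ now denote the Chebyshev polynomials.

Since $\eta^2\in k[\lambda]$ is even of degree at most two, $\eta$ is a constant multiple of $1$, $\lambda$ or $\lambda'$. In the first case $\Delta=\pm1$ and $\eta=\pm\beta$, so $\rho^2$ is not even in $t$, contrary to \eqref{F}. In the second case $\beta^2=\Delta^2-1$, which is impossible for integers with $\beta\neq0$. So $\eta$ is a multiple of $\lambda'$, and comparing coefficients gives $\eta=\pm\beta\lambda'$ and $\Delta^2=ay+1$. By \eqref{param},
\begin{equation}\label{rho}
2\rho=\frac{\tau+\tau^{-1}}2\cdot2T_j(\lambda)+\frac{\tau-\tau^{-1}}2\,(t-A/t)\,U_{j-1}(\lambda),\qquad\tau=\Delta\pm\sqrt{ay}.
\end{equation}
The leading term is $\tau t^j$, so $\tau>0$. Hence $\tau=\tau_0^{\pm1}$, where $\tau_0=\sqrt{ay+1}+\sqrt{ay}>1$.

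Repeat the argument with $c_1$ in place of $c_0$. It expresses the same $\rho$ by \eqref{rho}, with $t,\lambda$ replaced by $\eps t,\lambda_1$ and with some $\tau'=\tau_0^{\pm1}$ in place of $\tau$. The index is again $j=\deg\rho$. The leading terms give $\tau=\eps^j\tau'$. Therefore
\begin{equation}\label{tau}
\tau=\tau_0,\qquad\tau'=\tau_0^{-1},\qquad\tau_0^2=\eps^j .
\end{equation}

Suppose that $j\ge2$. From $2\lambda=t+A/t$ we get
\[
2T_j(\lambda)=t^j+j(A-1)t^{j-2}+\cdots,\qquad(t-A/t)U_{j-1}(\lambda)=t^j+(j-2)(A-1)t^{j-2}+\cdots .
\]
So the coefficient of $t^{j-2}$ in \eqref{rho} is $(A-1)((j-1)\tau+\tau^{-1})$. Equate it with the coefficient in the second expression, and use \eqref{tau}. The result is
\[
(j-1)(\eps-\eps^{-1})=\eps^{j-1}-\eps^{1-j}.
\]
This forces $j=2$. Then $\tau_0=\eps$, that is, $a=x$, which was excluded. Hence $j=1$ and $\eps=\tau_0^2$. This says $r=2ay+1$, or $x=4a(ay+1)$, the desired contradiction. Theorem \ref{t:gadget} is proved. \qed

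\section{Proof of the results on definability and decidability}\label{s:def}

By Theorem \ref{t:gadget}, the relation ``$a\sim y$ and $x=4a(ay+1)$'' is definable. Write $a\to b$ if $b=4r^2a$ for an integer $r>1$ with $r^2\equiv1\pmod a$. Write $\Phi(a,b,c)$ if in addition $c=4(2r^2-1)^2a$. Both relations are definable. Indeed, put $y=(r^2-1)/a$ and $y'=4y(ay+1)$; then $b=4a(ay+1)$ and $c=4a(ay'+1)$. Note that
\begin{equation}\label{phi}
\Phi(a,b,c)\quad\text{implies}\quad ac=(b-2a)^2 .
\end{equation}

We write $[\alpha]_d=4^d\alpha^2$, and use this notation only for positive integers $\alpha\equiv1\pmod8$. Let $d\in\{1,2\}$, and suppose that $\beta>\alpha$ and $\beta\equiv\pm\alpha\pmod{\alpha^3}$. Taking $r=\beta/\alpha$, we get
\begin{equation}\label{step}
[\alpha]_d\to[\beta]_{d+1}\qquad\text{and}\qquad\Phi\Big([\alpha]_d,\ [\beta]_{d+1},\ \Big[\frac{2\beta^2-\alpha^2}{\alpha}\Big]_{d+1}\Big).
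\end{equation}

\subsection{Congruences}

\begin{lemma}\label{l:cong}
For $d=1,2$ there is a definable relation $C_d(a,a',m)$ with the following properties.
\begin{itemize}
\item[i)] If $C_d(a,a',m)$ and $\mu^2\mid m$, then $\mu\mid2(a-a')$.
\item[ii)] $C_d([\alpha]_d,[\alpha']_d,[\mu]_1)$ holds if $2$ is a square modulo $\mu$, $\gcd(\alpha,\mu)=1$ and $\alpha'\equiv\pm\alpha\pmod{\mu^3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C'_d(a,a',m)$ say that there are $b,c,c'$ with $\Phi(a,b,c)$ and $\Phi(a',b,c')$, such that each of $c,c'$ is reached from $m$ by a chain of $d$ arrows. Then $m$ divides $c$ and $c'$. By \eqref{phi}, $\mu$ divides $b-2a$ and $b-2a'$. So $C'_d$ has property i).

We prove ii) for $C'_d$ when $\gcd(\alpha,\alpha')=1$. Let $\alpha'\equiv\kappa\alpha\pmod{\mu^3}$ with $\kappa=\pm1$. If $d=1$, put $\nu=\nu'=\mu$. If $d=2$, put $\nu=\mu p$ and $\nu'=\mu p'$, where $p,p'\equiv1\pmod{8\mu^2}$ are distinct primes not dividing $\alpha\alpha'$. In this case $[\mu]_1\to[\nu]_2$ and $[\mu]_1\to[\nu']_2$. Choose a large $\beta\equiv1\pmod8$ with
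\begin{align*}
\beta&\equiv\alpha\pmod{\alpha^3},&2\beta^2&\equiv\alpha^2+\alpha\nu\pmod{\nu^3},\\
\beta&\equiv\alpha'\pmod{\alpha'^3},&2\beta^2&\equiv\alpha'^2+\kappa\alpha'\nu'\pmod{\nu'^3}.
\end{align*}
The two quadratic conditions agree modulo $\mu^3$. They are solvable by Hensel's lemma, since $2$ is a square modulo every prime dividing $\nu\nu'$. So $\beta$ exists by the Chinese remainder theorem. Now $(2\beta^2-\alpha^2)/\alpha\equiv\nu\pmod{\nu^3}$ and $(2\beta^2-\alpha'^2)/\alpha'\equiv\kappa\nu'\pmod{\nu'^3}$. Thus \eqref{step} supplies all the required relations, with $b=[\beta]_{d+1}$.

Finally, let $C_d(a,a',m)$ say that $C'_d(a,a'',m)$ and $C'_d(a'',a',m)$ hold for some $a''$. For ii), take $a''=[\alpha'']_d$ with $\alpha''\equiv\alpha\pmod{\mu^3}$ and $\alpha''$ coprime to $\alpha\alpha'$.
\end{proof}

\subsection{Polynomial equations}

We first reduce arbitrary equations to equations of the shape \eqref{phi}. A \emph{system} has finitely many variables, each of level $1$ or $2$, and some of them are \emph{marked}. It consists of inequations between marked variables, and of equations $ac=(b-2a)^2$ with $a$ of level $1$ and $b,c$ of level $2$. A \emph{solution} is a complex solution in which the marked variables are nonzero. A solution is \emph{good} if all values are nonzero algebraic numbers and every marked variable of level $d$ has a value $[\alpha]_d$.

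\begin{lemma}\label{l:system}
For every homogeneous integer polynomial $F(u,a_1,\dots,a_k)$ there is a system, with $u,a_1,\dots,a_k$ among its marked variables of level $1$, such that every solution satisfies $F=0$, and every zero of $F$ with coordinates of the form $[\alpha]_1$ extends to a good solution.
\end{lemma}

\begin{proof}
We express a sequence of conditions by means of new variables. In each case every solution satisfies the condition. Conversely, nonzero algebraic values satisfying the condition can be extended by values of the new variables as required in a good solution.

(a) \emph{$a\neq0$, for $a$ of level $1$.} Use $ac=(p-2a)^2$ with $p$ marked. We attach this to every variable of level $1$. An equation then reads $c=\phi_a(b)$, where $\phi_a(b)=(b-2a)^2/a$.

(b) \emph{$b\ne b'$, for $b,b'$ of level $2$.} Require $\phi_{a'}(\phi_a(b))=p$ and $\phi_{a'}(\phi_a(b'))=p'$, with marked $p\ne p'$. This implies $b\neq b'$. Conversely, if $b\neq b'$ are nonzero, then the rational map $(a,a')\mapsto(p,p')$ is dominant. To see this, put $c=\phi_a(b)$ and $c'=\phi_a(b')$. The choice $a'=c/2$ gives $(p,p')=(0,2(c'-c)^2/c)$, and the second coordinate has a pole at $a=b/2$. So the closure of the image, which is irreducible, contains the line $p=0$ and also points off that line. By dominance, we can reach a pair of distinct numbers $[\alpha]_2$ with all intermediate values nonzero.

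(c) \emph{$b\ne b'$ and $b+b'=4a$.} Use (b) and $\phi_a(b)=\phi_a(b')$.

(d) \emph{$b_1-b_2=b_3-b_4$, at level $2$.} Use (c) to require $b_1+q=4a=b_2+p$ and $b_3+q=4a'=b_4+p$. For the converse, take a general pair with $p-q=b_1-b_2$.

Let a \emph{number} be the difference of a pair of variables of level $2$. By (d) we can express equality of numbers. Since $(p-q)+(q-q')=p-q'$, we can also express their addition.

(e) \emph{A number equals a given variable.} For $a$ of level $1$, require $b\ne b'$ to be fixed by $\phi_a$, so that $\{b,b'\}=\{a,4a\}$. Require $p+q=4a$ as well. Then $a=(b-p)+(b'-q)$. For $b$ of level $2$, require $b+q=4a$ and use $2b=4a+(b-q)$.

(f) \emph{$uY=X^2$, for numbers $X,Y$.} By (e) we can require $Y=\phi_u(X+2u)$. This has the required values whenever $X\ne0,-2u$. The identity $2X^2=(G+X)^2+(G-X)^2-2G^2$, with a general number $G$, removes the restriction.

We now have addition, subtraction and the product $(X,Y)\mapsto XY/u$ on numbers. These operations compute $uF(1,a_1/u,\dots,a_k/u)$ from $u,a_1,\dots,a_k$. We require the result to be zero.
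\end{proof}

\begin{lemma}\label{l:poly}
For every $P\in\Z[X_1,\dots,X_k]$ there is a definable relation $\Theta(n,a_1,\dots,a_k)$ with the following properties.
\begin{itemize}
\item[i)] If $\Theta$ holds, then $n\to a_i$ for all $i$, and $P(a_1/4n,\dots,a_k/4n)=0$.
\item[ii)] $\Theta(1,[\alpha_1]_1,\dots,[\alpha_k]_1)$ holds if all $\alpha_i>1$ and $P(\alpha_1^2,\dots,\alpha_k^2)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Require $n\to a_i$. Introduce $b_1\ne b_2$ and $c_1,c_2$ with $\Phi(n,b_j,c_j)$. The equation $uc_j=(2b_j-u)^2$ has the roots $u=4n$ and $u=b_j^2/n$. So the two equations together say that $u=4n$. By homogenizing and summing squares, we get a homogeneous polynomial $F$ in $u,a_i,b_j,c_j$ whose positive zeros are the solutions of these two equations and of $P(a_1/u,\dots,a_k/u)=0$.

Take the system given by Lemma \ref{l:system} for $F$. Let $\Pi$ be the product of all marked variables and of all differences that the system requires to be nonzero. Then $F\Pi$ vanishes at every complex zero of the equations. By the Nullstellensatz, there are positive integers $N_1,N_2$ such that $N_1(F\Pi)^{N_2}$ lies in the ideal that the equations generate over $\Z$. Fix $N$ such that $|N_1(F\Pi)^{N_2}|<H^N$ whenever all marked variables lie in $[1,H]$ and $H\ge2$. Let $J\ge2$ be large in terms of $N$.

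The formula $\Theta$ has an unknown in $\N$ for each variable of the system, and a further unknown $m$. Besides the conditions above, it requires the following.
\begin{itemize}
\item[(1)] The inequations of the system hold, $n\to m$, and $m\ne u$.
\item[(2)] For each equation $ac=(b-2a)^2$ there are $b^*,c^*$ with $\Phi(a,b^*,c^*)$, $C_2(b,b^*,m)$ and $C_2(c,c^*,m)$.
\item[(3)] For each marked $v$ there are $v_0,\dots,v_J$ with $v\to v_0$, with $\Phi(n,v_j,v_{j+1})$ for $0\le j<J$, and with $C_1(m,u,v_J)$.
\end{itemize}

\emph{Proof of i).} Write $m=4\mu^2n$. Let $H$ be the largest marked value, so that $H\geq16n$. Apply (3) to a variable with value $H$, and write $v_j=4\rho_j^2n$. We have $\rho_0\ge2$ and $\rho_0^2>n$, so $\rho_0^6>v_0>H$. Also $\rho_{j+1}=2\rho_j^2-1$, so $\rho_J>H^{2^J/6}$. By Lemma \ref{l:cong}, $\rho_J$ divides the nonzero integer $2(m-u)$. Since $u,n\le H$ and $J$ is large, it follows that $\mu>2H^N$.

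By (2), \eqref{phi} and Lemma \ref{l:cong}, all equations of the system hold modulo $\mu/\gcd(\mu,2)$. This modulus therefore divides $N_1(F\Pi)^{N_2}$, and it exceeds $H^N$. Hence $F\Pi=0$. Since $\Pi\ne0$ by (1), we have $F=0$, and i) follows.

\emph{Proof of ii).} Take $n=1$, $u=[1]_1$, $b_1=[9]_1$, $b_2=[17]_1$, and the corresponding $c_1=[161]_1$, $c_2=[577]_1$. Extend these values and the $a_i$ to a good solution. Give the marked unknowns their values in this solution.

For each marked $v$ choose any $v_0$ with $v\to v_0$. It is an even square, at least $16$, so $1\to v_0$. This determines $v_1,\dots,v_J$. We have $v_J=[\mu_v]_1$, where $\mu_v=2\rho^2-1$ for an odd $\rho$. In particular, $2$ is a square modulo $\mu_v$.

Consider the number field generated by the square roots of all values in the solution and by the roots of unity of order $8\prod_v\mu_v^3$. Choose a large prime $\mu$ that splits completely in it. Then $\mu\equiv1\pmod{8\prod_v\mu_v^3}$. Under an embedding of the field in $\Q_\mu$, all values become squares of units. Put $m=[\mu]_1$. Then (1) holds, and (3) holds by Lemma \ref{l:cong}.

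Give each unmarked unknown of level $d$ a value $[\alpha]_d$ that is congruent modulo $\mu^3$ to its value in the good solution. For an equation with values $[\alpha]_1,[\beta]_2,[\gamma]_2$ we then have $\alpha\gamma\equiv\pm(2\beta^2-\alpha^2)\pmod{\mu^3}$. Choose a large $\beta^*\equiv1\pmod8$ with $\beta^*\equiv\alpha\pmod{\alpha^3}$ and $\beta^*\equiv\beta\pmod{\mu^3}$. Put $\gamma^*=(2\beta^{*2}-\alpha^2)/\alpha$, so that $\gamma^*\equiv\pm\gamma\pmod{\mu^3}$. By \eqref{step} and Lemma \ref{l:cong}, the numbers $b^*=[\beta^*]_2$ and $c^*=[\gamma^*]_2$ satisfy (2).
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:def}]
Definable relations are recursively enumerable, since one can search for the witnesses. Conversely, let $\mathcal R\subseteq\N^k$ be recursively enumerable. We first construct a definable relation $\Theta_{\mathcal R}(n,a_1,\dots,a_k)$ with two properties. It implies that $n\to a_i$ and $a_i=4\alpha_i^2n$ with $(\alpha_i)\in\mathcal R$. And it holds whenever $n=1$, $a_i=4\alpha_i^2$, all $\alpha_i\ge2$ and $(\alpha_i)\in\mathcal R$.

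Two applications of $\Phi(n,\cdot,\cdot)$ replace $\alpha_i$ by $\alpha_i^*=8\alpha_i^4-8\alpha_i^2+1$. This number is $1$ modulo $8$, and its square determines $\alpha_i$. By \cite{DPR,Mat} there is an integer polynomial $G(X,w)$ such that, for $\alpha_i\geq2$, the tuple $(\alpha_i)$ lies in $\mathcal R$ exactly when $G((\alpha_i^{*2}),w)=0$ has a solution $w\in\Z^l$. Every integer has the form $\beta-\beta'+\delta$, where $\beta,\beta'>1$ are $1$ modulo $8$ and $0\le\delta\le7$. Multiply the polynomials $G(X,(\pm\beta_j\pm\beta_j'+\delta_j)_j)$ over all choices of the signs and of the $\delta_j$. The product is a polynomial in $X$, $\beta_j^2$ and $\beta_j'^2$. Applying Lemma \ref{l:poly} to it gives $\Theta_{\mathcal R}$.

For $\mathcal R=\{(2,3)\}$, the relation $\Theta_{\mathcal R}$ implies $n\mid3$ and $n\mid8$. So the number $1$ is definable. Setting $n=1$, we see that every recursively enumerable relation on the set $\mathcal S$ of even squares $\ge16$ is definable.

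It remains to encode an arbitrary $v\in\N$ by a pair $(b,c)\in\mathcal S^2$. If $v$ is not a square, Pell's equation gives $b\in\mathcal S$ with $b\sim v$, and then $c=4b(bv+1)\in\mathcal S$. If $v$ is a square, any $b,c$ with $\Phi(v,b,c)$ lie in $\mathcal S$. Both relations between $v$ and $(b,c)$ are definable, and in both $v$ is computable from $(b,c)$. In the second case, $v$ is the smaller root of $vc=(b-2v)^2$, since $v<b/2$ and the product of the roots is $b^2/4$. Fix one of the two encodings for each coordinate. Then membership in $\mathcal R$ is a recursively enumerable relation on $\mathcal S^{2k}$. The disjunction over the $2^k$ choices defines $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:undec}]
Fix a recursively enumerable set $S\subseteq\N$ that is not recursive. Fix formulas defining $S$, the number $1$ and the successor relation. Given $k$, write down the existential sentence
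\[
\exists v_1\dots\exists v_k\ \big(v_1=1,\ \ v_{i+1}=v_i+1\ (1\le i<k),\ \ v_k\in S\big).
\]
Suppose that it has $q$ variables in all. List the graphs on at most $q$ vertices in which it is true when $\sim$ is read as adjacency. If $k\in S$, the witnesses induce a Diophantine graph on this list. Conversely, if a graph on the list is a subgraph of a Diophantine graph, then $k\in S$, because $\sim$ is never negated in the sentence. So either algorithm would decide $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Take a formula defining the set $S$ above, with $q$ variables in all. List the pairs $(G,v)$, where $G$ has at most $q$ vertices and the formula holds in $G$ at the vertex $v$. For each pair consider the set of values of $v$ in representations of $G$. The union of these finitely many sets is $S$, so one of them is not recursive. This proves i).

For ii), list $V$ as a tuple, and take a formula defining the relation that consists of this tuple alone. Let $W$ consist of $V$ and a set of witnesses. An injective map that preserves $\sim$ preserves the formula, so it fixes the tuple.
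\end{proof}

\section{Remarks and open problems}\label{s:rem}

\noindent{\bf A remark about small graphs.}
Our proof of Theorem \ref{t:gadget} is by compactness, and gives no value for $M$. It does not decide the small cases singled out in \cite{BHP}, namely the pyramid graph and $K_{3,3}$.

\begin{problem}
Find an explicit $M$ for Theorem \ref{t:gadget}. How small can a Diophantine graph be if one of its vertices has the same value in every representation?
\end{problem}

\noindent{\bf A remark about restricted classes.}
The configuration in Theorem \ref{t:gadget} contains many copies of $K_4$, and we use them to make the numbers $c_i$ large compared with $x$ and $y$. On the other side, graphs of maximum degree two are always Diophantine \cite{BHP}.

\begin{problem}
Is it decidable whether a bipartite graph is Diophantine? What about graphs of maximum degree three?
\end{problem}

\noindent{\bf A remark about distinctness.}
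Our formulas use inequations. Without them, the chain $c_i$ in Theorem \ref{t:gadget} could alternate between two values.

\begin{problem}
Is it decidable whether a finite system of conditions $x_i\sim x_j$ has a solution in positive integers that need not be distinct?
\end{problem}

\end{document}
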